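\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rek}[thm]{Remark}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\N}{\mathbb N}
\newcommand{\B}{\mathcal B}
\newcommand{\W}{\mathcal W}
\newcommand{\J}{\mathcal J}
\newcommand{\LL}{\mathcal L}
\newcommand{\K}{\mathcal K}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[Exactly $\aleph_1$ closed operator ideals]{There is a separable Banach space with exactly $\aleph_1$ closed operator ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

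\begin{abstract}
We construct, in ZFC, a separable reflexive Banach space whose algebra of bounded operators has exactly $\aleph_1$ closed ideals. More generally, for every analytic quasi-order we construct a separable reflexive space $X$ for which the closed ideals strictly between $\K(X)$ and $\LL(X)$ correspond to the hereditary sets of the quasi-order. As an application, we show that an infinite cardinal not exceeding $\mathfrak c$ is the number of closed operator ideals of a separable Banach space if and only if it is $\aleph_0$, $\aleph_1$, or $\mathfrak c$. The value $2^{\aleph_1}$ occurs as well.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In 1941, Calkin \cite{Ca} proved that the compact operators form the only nontrivial closed ideal of $\LL(\ell_2)$. For most other Banach spaces $X$, even counting the closed ideals of $\LL(X)$ is difficult. In 1981, Bourgain, Rosenthal, and Schechtman \cite{BRS} used an ordinal index to find $\aleph_1$ complemented subspaces of $L_p$, $1<p\ne2<\infty$, and these yield $\aleph_1$ closed ideals. Whether there are $\mathfrak c$ of them in the absence of the Continuum Hypothesis was settled only much later, by Schlumprecht and Zs\'ak \cite{SZ}. Johnson and Schechtman \cite{JS} then showed that the exact number is $2^{\mathfrak c}$, the largest possible for a separable space. The same number was found for $\ell_p\oplus\ell_q$ in \cite{FSZ} and, following work on Tsirelson's space by Beanland, Kania, and Laustsen \cite{BKL} and by Johnson, for the Tsirelson spaces of higher order by Chu and Schlumprecht \cite{CS}.

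Smaller numbers come mostly from the method of Argyros and Haydon \cite{AH}. Tarbard \cite{Ta} obtained arbitrarily long finite chains. Spaces whose Calkin algebra is $C(K)$, for an infinite compact metric space $K$, have $\mathfrak c$ closed ideals above the compact operators \cite{MPZ,Mo}. In every case known to us in which the number has been computed for a separable space, it is countable, $\mathfrak c$, or $2^{\mathfrak c}$. This leads to the question of which numbers can occur. In particular, is the step from $\aleph_1$ to $\mathfrak c$ automatic? Separability is the point here, since nonseparable Hilbert spaces have well-ordered chains of closed ideals of arbitrary length \cite{Lu}.

We show that this step is not automatic. Given an analytic quasi-order, we construct a separable reflexive space $X$ whose closed ideals are precisely
$$\{0\}\ \subsetneq\ \K(X)\ \subsetneq\ \J_H\ \subsetneq\ \LL(X),$$
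where $H$ runs through the hereditary sets of the quasi-order (Theorem \ref{T:ideals}). One choice gives a chain of order type $\omega_1+3$, and another gives exactly $2^{\aleph_1}$ closed ideals (Theorem \ref{T:aleph}). We also prove that a separable space has either at most $\aleph_1$ or at least $\mathfrak c$ closed ideals (Theorem \ref{T:gap}). Thus the infinite values up to the continuum are exactly $\aleph_0$, $\aleph_1$, and $\mathfrak c$.

The proof requires us to determine all operators on a separable space whose Calkin algebra is nonseparable and contains a continuum of orthogonal idempotents. Prescribed nonseparable Calkin algebras with a square-zero radical of codimension two were recently obtained by Liu and Shen \cite{LS}, and a reflexive space with one-dimensional Calkin algebra is announced in \cite{R}. We do not use these results, but we build on several older ideas. Our norm is implicitly defined in the manner of \cite{Ts,FJ,Sc,AD}, with varying exponents as in \cite{Ed}. It uses the coding of Maurey and Rosenthal \cite{MR} and a growth constraint of the kind developed in \cite{OS,AM1,AM2}. Prescribing a semigroup of operators goes back to Gowers and Maurey \cite{GM}. Our operators satisfy the relations of a graph algebra, for which the link between ideals and hereditary sets is familiar \cite{BHRS}, and they are summed along the segments of a tree as in \cite{Ja,Ha}. The key lemma uses repeated averages of countable order \cite{AA,AMT}.

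In Section 2, we associate a compact set of matrices with the quasi-order. Section 3 contains the definition of $X$ and the norm estimates. In Section 4, we describe the operators on $X$, and in Section 5, the closed ideals. Section 6 deals with cardinalities. All spaces are real.

\section{Matrices associated with an analytic quasi-order}

Let $\preceq$ be a reflexive and transitive relation on a nonempty Polish space $Z$ which is analytic as a subset of $Z^2$. A set $H\subset Z$ is \textit{hereditary} if $\sigma\preceq\tau\in H$ implies $\sigma\in H$. We may replace $Z$ by $Z\times2^{\N}$, ordered by the first coordinate, and then apply a Borel isomorphism. This does not change the lattice of hereditary sets. We therefore assume that $Z$ is the Cantor set $\Delta=2^\N$ and that
\begin{equation}\label{E:unc}
\{\tau\,:\,\tau\preceq\sigma\preceq\tau\}\ \text{ is uncountable for every }\sigma\in\Delta.
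\end{equation}
Choose a closed set $E\subset\Delta\times\N^\N\times\Delta$ such that $\sigma\preceq\tau$ if and only if $(\tau,z,\sigma)\in E$ for some $z$. By adding an unused coordinate to $z$, we arrange that there are then infinitely many such $z$.

A \textit{path of length} $a\ge0$ is a string
$$\mu\ =\ \big(\sigma_0,(z_1,\sigma_1),\ldots,(z_a,\sigma_a)\big),\quad\text{with }(\sigma_{i-1},z_i,\sigma_i)\in E\text{ for }1\le i\le a.$$
Its entries are called \textit{letters}, and $\sigma_a$ is its \textit{end}. We identify $\sigma\in\Delta$ with a path of length $0$. For $n\ge 1$, an \textit{$n$-path} is defined in the same way, using sequences of length $n$ and the set of restrictions of elements of $E$ to their first $n$ coordinates. Let $\W_{a,b}$ be the set of pairs $(\mu,\nu)$ of paths of lengths $a$ and $b$ with the same end, and put $\W=\bigcup_{a,b}\W_{a,b}$. Define $\W^n_{a,b}$ likewise, using $n$-paths. Restricting each letter to its first $n$ coordinates is denoted by $w\mapsto w|n$. This makes $\bigcup_n\W^n_{a,b}$ a tree. Since $E$ is closed, its infinite branches are the sequences $(w|n)_n$ with $w\in\W_{a,b}$.

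Put $\mathbb A=\bigcup_{n\ge1}\N^n\times2^n$. A \textit{word of length} $a\ge0$ is a string $(s,\ell_1,\ldots,\ell_a)$ with $s\in\bigcup_{n\ge1}2^n$ and $\ell_i\in\mathbb A$. Its \textit{level} is the length of $s$. Thus an $n$-path is a word of level $n$. Let $\Gamma$ be the countable set of all words. Fix an injection $h$ from the letters of words into $\{1,2,\ldots\}$ which increases when a letter is extended. The \textit{height} $h(\rho)$ of a string is the sum of the values of $h$ at its letters. Only finitely many words have a given height, and the level of a word does not exceed its height.

We write $c_{00}$ and $\ell_p$ for $c_{00}(\Gamma)$ and $\ell_p(\Gamma)$, and we also regard elements of $c_{00}$ as functionals. A \textit{block sequence} is a sequence in $c_{00}\setminus\{0\}$ whose supports have successive sets of heights. We say that a statement holds \textit{for $i_1\ll\cdots\ll i_k$} if it holds whenever each $i_t$ exceeds a threshold depending on $i_1,\ldots,i_{t-1}$.

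Let $P_m$ be the coordinate projection onto the words of height at most $m$, where $m\le\infty$. The coordinate projections according to level are denoted by $L_n$, $L_{\le n}$, and $L_{\ge n}$. Let $\mathcal P$ consist of the products of some $P_m$ with the projection onto an interval of levels, which may be empty or infinite.

For $\alpha,\beta\in\Gamma$ and $m\in\mathbb Z\cup\{\infty\}$, define
$$S^m_{\alpha,\beta}e_{\beta\rho}\ =\ e_{\alpha\rho}\quad\text{for all strings }\rho\in\mathbb A^{<\omega}\text{ with }h(\rho)\le m,$$
and let $S^m_{\alpha,\beta}$ vanish on the other unit vectors. We write $S_{\alpha,\beta}=S^\infty_{\alpha,\beta}$. Then
\begin{equation}\label{E:prod}
S^m_{\alpha,\beta}S^{m'}_{\beta\rho,\beta'}=S^{\min(m-h(\rho),m')}_{\alpha\rho,\beta'},\qquad
S^m_{\alpha,\alpha'\rho}S^{m'}_{\alpha',\beta'}=S^{\min(m,m'-h(\rho))}_{\alpha,\beta'\rho},
\end{equation}
and $S^m_{\alpha,\beta}S^{m'}_{\alpha',\beta'}=0$ if neither of $\beta$, $\alpha'$ is an initial part of the other.

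A \textit{segment starting at} $w_n\in\W^n_{a,b}$ is a matrix
$$\sum_{n\le k<n'}S^{m_k}_{w_k},\qquad n\le n'\le\infty,$$
where $w_k\in\W^k_{a,b}$, $w_{k+1}|k=w_k$, and $m_{k+1}\le m_k-1$ (with $\infty-1=\infty$). The terms with $m_k<\infty$ add up to a matrix of finite rank. Let $\B_{a,b}$ be the set of matrices of one of the forms
\begin{align}
&\sum_{w\in\W^n_{a,b}}\xi_wR_w,&&\text{with $n\in\N$ and $R_w$ a segment starting at $w$},\tag{I}\\
&\sum_{\alpha,\beta}\xi_{\alpha,\beta}S^{m(\alpha,\beta)}_{\alpha,\beta},&&\text{with $\alpha,\beta$ ranging over the words of lengths $a,b$},\tag{II}
\end{align}
where in both cases $\|\xi\|_{3/2}\le1$. We call $(a,b)$ the \textit{type}. Put $\B_d=\bigcup_{a+b\le d}\B_{a,b}$ and $\kappa_d=3(d+1)$, and let
$$\B\ =\ \mathcal P\cup\Big\{\sum_{d=0}^\infty t_dB_d\,:\,B_d\in\B_d,\ \|t\|_*:=\Big(\sum_d\kappa_d^2t_d^2\Big)^{1/2}\le1\Big\}.$$
Note that $\|t\|_1\le\frac12\|t\|_*$. For $f\in c_{00}$ and $x\in\ell_{3/2}$, define $N_{f,d}(x)=\sup_{B\in\B_d}|f(Bx)|$ and
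\begin{equation}\label{E:N}
N_f(x)=\sup_{B\in\B}|f(Bx)|=\max\Big\{\sup_{P\in\mathcal P}|f(Px)|,\ \Big(\sum_d\kappa_d^{-2}N_{f,d}(x)^2\Big)^{1/2}\Big\}.
\end{equation}

\begin{prop}\label{P:B}
\begin{enumerate}
\item The elements of $\B_d$ and of $\B$ are contractions on $\ell_p$, for $3/2\le p\le2$.
\item $\B$ is compact in the topology of entrywise convergence.
\item $N_f(Bx)\le N_f(x)$ for all $B\in\B$, $f\in c_{00}$, and $x\in\ell_{3/2}$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) A matrix of the form (II) is dominated entrywise by $|\xi|\otimes I$, whose norm on $\ell_p$ is at most $\|\xi\|_p\le1$ by H\"older's inequality. A matrix of the form (I) is block diagonal with respect to the levels, and each block has the form (II).

(2) Consider a sequence of segments with a common starting point. After passing to a subsequence, for each $k$ the $k$th terms either tend to $0$ entrywise, or they have an eventually constant index $w_k$ and exponents which converge in $\{0,1,\ldots,\infty\}$. If the first alternative holds for $k$, it holds for $k+1$. So the limit is again a segment. Since the ball of $\ell_{3/2}$ is weakly compact, the matrices (I) of a given type with a given $n$ form a compact set, and these sets tend to $0$ as $n\to\infty$. The matrices (II) of a given type and $\mathcal P$ are compact for the same reasons. Finally, the series $\sum t_dB_d$ converge uniformly.

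(3) The set $\mathcal P$ is closed under products, and $\mathcal P\B_d\cup\B_d\mathcal P\subset\B_d$. For the latter, use
$P_mS^{m'}_{\alpha,\beta}=S_{\alpha,\beta}^{\min(m',m-h(\alpha))}$, the corresponding formula for the other order, and the fact that heights increase strictly along a branch. Since $\kappa_{d+d'}\le\kappa_d+\kappa_{d'}$, the convolution satisfies
$$\big\||t|*|t'|\big\|_*\ \le\ \|t\|_*\|t'\|_1+\|t\|_1\|t'\|_*\ \le\ \|t\|_*\|t'\|_*.$$
By \eqref{E:N}, it therefore suffices to show that
\begin{equation}\label{E:BB}
|f(BB'x)|\ \le\ N_{f,d+d'}(x)\quad\text{for }B\in\B_d\text{ and }B'\in\B_{d'}.
\end{equation}
Let $B$ and $B'$ have types $(a,b)$ and $(a',b')$ and coefficients $\xi$ and $\xi'$. We assume that $b\le a'$, the other case being symmetric.

\noindent{\bf Case 1:} $B$ and $B'$ have the same form. If it is (I), we multiply both by a projection $L_{\ge n}$ so that they start at the same level. For a word $\beta$ of length $b$, let $B_\beta$ be the sum of the terms of $B$ with an index $(\alpha,\beta)$, and let $B'_\beta$ be the sum of the terms of $B'$ with an index $(\beta\rho,\beta')$. Denote their coefficients by $\xi^\beta$ and $\xi'^{\beta}$. Then $BB'=\sum_\beta B_\beta B'_\beta$.

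By \eqref{E:prod}, the product of two such terms is a term of the same form with index $(\alpha\rho,\beta')$. For segments, the product continues as long as the inner words match, and $\alpha\rho$ is an $n$-path because $\alpha$ and $\beta$ have the same end. For fixed $\beta$, different pairs of terms give different indices. Hence $B_\beta B'_\beta$ is $\|\xi^\beta\|_{3/2}\|\xi'^\beta\|_{3/2}$ times a matrix of the same form in $\B_{a+a'-b,b'}$. Since $3/2\le2$, these factors add up to at most $1$, and \eqref{E:BB} follows.

\noindent{\bf Case 2:} $B$ has the form (I) and $B'$ has the form (II). Then $BB'=\sum_k(L_kB)(L_kB')$. Here $L_kB$ has the form (II), and $L_kB'$ is $\theta_k$ times a matrix of that form, with $\theta_k\ge0$ and $\|\theta\|_{3/2}\le1$. By Case 1, $|f(BB'x)|\le\sum_k\theta_k\eta_k$, where $\eta_k$ is the supremum of $|f(L_kCx)|$ over all $C\in\B_{a+a'-b,b'}$ of the form (II). Different values of $k$ involve disjoint sets of indices, so $\|\eta\|_3\le N_{f,d+d'}(x)$. If the forms are interchanged, we use $CL_k$ in place of $L_kC$.
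\end{proof}

The matrices in $\B$ can move vectors with distant supports into a fixed finite set of coordinates. So $N_f$ need not tend to $0$ along a block sequence, and the next lemma serves as a substitute. Let $F_M$ be the compact set of all $f\in c_{00}$ with $\|f\|_\infty\le1$ which are supported on words of height at most $M$.

\begin{lem}\label{L:orth}
Every block sequence in the unit ball of $\ell_2$ has a subsequence $(x_i)$ such that $\lambda_f=\lim_iN_f(x_i)$ exists for all $f\in c_{00}$ and the following holds. Given $k,M\in\N$ and $\e>0$, we have for $i_1\ll\cdots\ll i_k$ that
$$N_f\Big(\sum_{t\in I}\pm x_{i_t}\Big)\ \le\ |I|^{1/3}\lambda_f+\e$$
for all $f\in F_M$, all $I\subset\{1,\ldots,k\}$, and all signs.
\end{lem}

\begin{proof}
For an $n$-path $\beta$, let $C(\beta)$ be the set of words which begin with an $n'$-path $\beta'$ such that $n'\ge n$ and $\beta'|n=\beta$. These sets are disjoint when $n$ and the length of $\beta$ are fixed. We pass to a subsequence such that
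$\vartheta(\beta)=\lim_i\|x_i|_{C(\beta)}\|_2^2$ exists for all $\beta$. Since $N_{f,d}(x)$ is a seminorm in $f$ bounded by $\|f\|_2\|x\|_2$, we may also assume that $N_{f,d}(x_i)\to\lambda_{f,d}$ uniformly on $F_M$, for all $d$ and $M$.

The first term in the maximum \eqref{E:N} vanishes for large $i$, so $\lambda_f^2=\sum_d\kappa_d^{-2}\lambda_{f,d}^2$. Large values of $d$ contribute uniformly little to \eqref{E:N}. It is therefore enough to fix $d$ and a type $(a,b)$ with $a+b\le d$, and to show that for $i_1\ll\cdots\ll i_k$,
\begin{equation}\label{E:orth}
\Big|f\Big(B\sum_{t\in I}\pm x_{i_t}\Big)\Big|\ \le\ |I|^{1/3}\lambda_{f,d}+\e\quad\text{for }B\in\B_{a,b},\ f\in F_M.
\end{equation}

Let $G_t$ be the finite set of words $\beta$ of length $b$ such that $\beta\rho\in\supp x_{i_t}$ for some $\rho$ with $h(\rho)\le M$. For $i_1\ll\cdots\ll i_k$, these sets have successive and arbitrarily large heights. If $y$ is supported in $\supp x_{i_t}$ and $f(S^m_{\alpha,\beta}y)\ne0$, then $\beta\in G_t$ and $\alpha$ has level at most $M$.

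Let $y_t$ be obtained from $x_{i_t}$ by deleting the coordinates in $C(\beta)$, for all $n$-paths $\beta\in G_1\cup\cdots\cup G_{t-1}$ with $n\le M$. The function $\vartheta$ is summable over the $n$-paths of length $b$ with $n\le M$. Hence $\|x_{i_t}-y_t\|_2$ is as small as we wish for $i_1\ll\cdots\ll i_k$.

We claim that for each term $R$ of $B$, we have $f(Ry_t)\ne0$ for at most one $t$. For the form (II), this holds because the sets $G_t$ are disjoint. Suppose that $R$ is a segment and that $f(Ry_t)$ and $f(Ry_{t'})$ are nonzero, with $t<t'$. Then $R$ passes through nodes $(\alpha,\beta)$ and $(\alpha',\beta')$ of level at most $M$ such that $\beta\in G_t$, $\beta'\in G_{t'}$, and some word in $\supp y_{t'}$ begins with $\beta'$. Since $h(\beta')>h(\beta)$, the word $\beta$ is a restriction of $\beta'$. Thus $\supp y_{t'}$ meets $C(\beta)$, which is a contradiction.

Grouping the terms of $B$ according to $t$, H\"older's inequality gives
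$$\Big|f\Big(B\sum_{t\in I}\pm y_t\Big)\Big|\ \le\ |I|^{1/3}\max_tN_{f,d}(y_t),$$
and \eqref{E:orth} follows.
\end{proof}

\section{The space $X$}

Fix exponents $3/2=p_1<p_2<\cdots<2$, with conjugates $p_j'$. Starting with $c_1=1/20$, choose recursively numbers $c_j$ and integers $n_1<n_2<\cdots$ such that
\begin{equation}\label{E:par}
c_j\psi_j\ge4n_j^{1/p_{j+1}}\quad\text{and}\quad c_{j+1}=\frac1{20j^2n_j^2},\qquad\text{where }\psi_j=c_jn_j^{1/p_j}.
\end{equation}
Then $(c_j)$ decreases, $\sum_jc_j\le1/10$, and
$$\delta_j\ :=\ 6n_jc_{j+1}\ \le\ \frac1j-\frac1{j+1}.$$
For $x\in\ell_{3/2}$, put
\begin{equation}\label{E:base}
|x|_j\ =\ \sup\big\{f(x)\,:\,\|f\|_{p_j'}\le c_j,\ \|f\|_2\le\psi_jn_j^{-1/2}\big\}.
\end{equation}
By Proposition \ref{P:B}, we have $|Bx|_j\le|x|_j$ for $B\in\B$. Moreover,
$$|x|_j\ \le\ c_j\|x\|_{3/2}\quad\text{and}\quad|x|_j\ \le\ \psi_jn_j^{-1/2}\|x\|_2.$$

Let $D$ be the set of $f\in c_{00}$ with coordinates in the countable field generated by the numbers $\psi_j$. For $f\in D$ and a \textit{label} $s\in\N$, the \textit{rank} $\rk(f,s)$ is the maximum of $s$ and the heights of the words in $\supp f$. Fix an injection $\phi$ from the nonempty finite sequences in $D\times\N$ into the even numbers, whose value at each sequence exceeds the ranks of its members. A sequence $(f_r,s_r)_{r=1}^l$ in $D\times\N$ is \textit{$j$-admissible} if
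\begin{enumerate}
\item[(A1)] $l\le n_j$, $j<s_1$, and $\rk(f_r,s_r)<s_{r+1}$ for $r<l$;
\item[(A2)] if $j$ is odd, then $s_{r+1}=\phi\big((f_1,s_1),\ldots,(f_r,s_r)\big)$ for $r<l$.
\end{enumerate}

There are seminorms $\|\cdot\|_{(j)}\le c_j\|\cdot\|_{3/2}$ on $\ell_{3/2}$ satisfying the implicit equations
\begin{equation}\label{E:norm}
\|x\|_{(j)}\ =\ \max\Big\{|x|_j,\ \sup c_j\Big(\sum_rN_{f_r}(x)^{p_j}\Big)^{1/p_j}\Big\},
\end{equation}
where the supremum is taken over all $j$-admissible $(f_r,s_r)_r$ with $f_r\in W_{s_r}$, and
$$W_s\ =\ \{f\in D\,:\,|f(y)|\le\|y\|_{(s)}\text{ for all }y\in\ell_{3/2}\}.$$
Indeed, the sequences of seminorms with the stated bounds form a complete lattice. Since the labels of an admissible sequence are distinct and $\sum c_s\le1$, the right side of \eqref{E:norm} defines a monotone map of this lattice into itself. By the Knaster--Tarski theorem, it has a fixed point.

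Let $X$ be the completion of $\ell_{3/2}$, or equivalently of $c_{00}$, under the norm
$$\|x\|\ =\ \max\big\{\|x\|_2,\ \sup_j\|x\|_{(j)}\big\}.$$
By Proposition \ref{P:B}, the elements of $\B$ are contractions for each $\|\cdot\|_{(j)}$, and thus on $X$. In particular, the projections $P_m$ define a monotone finite-dimensional decomposition (FDD) of $X$, and
\begin{equation}\label{E:dom}
N_f(x)\ \le\ \|x\|_{(s)}\quad\text{for }f\in W_s.
\end{equation}
By H\"older's inequality, if $(f_r,s_r)_{r=1}^{n_j}$ is $j$-admissible and $f_r\in W_{s_r}$, then
\begin{equation}\label{E:sum}
\frac{\psi_j}{n_j}\sum_{r=1}^{n_j}\pm f_r\ \in\ W_j.
\end{equation}

\begin{defi}\normalfont
A vector $x\in c_{00}$ is \textit{$J$-pure} if
$$\|x\|_{(J)}\le1+\frac1J,\qquad\|x\|_2\le c_J,\qquad\text{and}\qquad\|x\|_{(s)}\le c_J\ \text{ for all }s>J.$$
If, in addition, $f\in W_J$, we call $(x,f)$ a \textit{$J$-pair}. A \textit{test sequence} is a sequence of $J_i$-pairs with $J_i\to\infty$.
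\end{defi}

\begin{lem}\label{L:low}
Let $x$ be $J$-pure, $J\ge2$, and put $m=\max\{\|x\|_{(J)},n_{J-1}c_J\}$. Then $\|x\|_{(j)}\le3mc_j$ for $j<J$. Consequently, $\|x\|\le m\le2$.
\end{lem}

\begin{proof}
We use downward induction on $j$. First, $|x|_j\le\psi_jc_J\le c_jm$. In a $j$-admissible sequence, the terms with labels below $J$ contribute at most $\sum_s3mc_s\le m$ to $\sum_rN_{f_r}(x)$. The label $J$ contributes at most $m$, and the larger labels contribute at most $n_jc_J\le m$.
\end{proof}

\begin{lem}\label{L:pure}
Let $J<J_1<\cdots<J_{n_J}$, and let $x_t$ be $J_t$-pure. Then
\begin{equation}\label{E:off}
\sum_{t\,:\,J_t\ne s}\|x_t\|_{(s)}\ \le\ \delta_J\quad\text{for every }s>J.
\end{equation}
For all signs, the vector $u=\psi_J^{-1}\sum_t\pm x_t$ is $J$-pure, and $|u|_J\le\delta_J$.
\end{lem}

\begin{proof}
By purity and Lemma \ref{L:low}, each term in \eqref{E:off} is at most $6c_{J+1}$. For $s>J$, it follows that
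$$\psi_J\|u\|_{(s)}\ \le\ 1+\frac1{J+1}+\delta_J\ \le\ 1+\frac1J\ \le\ c_J\psi_J.$$
By \eqref{E:dom}, the supremum in \eqref{E:norm} for $j=J$ is then at most $1+1/J$. Finally, $|u|_J\le\psi_J\|u\|_2\le\delta_J\le c_J\psi_J$.
\end{proof}

Our main estimate shows that pure vectors can be formed from an arbitrary bounded block sequence.

\begin{prop}\label{P:basic}
Every block sequence in the unit ball of $X$ has a subsequence $(x_i)$ such that for every $J$ and for $i_1\ll\cdots\ll i_{n_J}$, all the vectors
$(10\psi_J)^{-1}\sum_{t}\pm x_{i_t}$ are $J$-pure.
\end{prop}

\begin{proof}
Take the subsequence given by Lemma \ref{L:orth}. Put $k=n_J$, $y_t=\pm x_{i_t}$, and $y_I=\sum_{t\in I}y_t$. Once $i_t$ has been chosen, we pick an integer $M_t>M_{t-1}$, where $M_0=0$, such that
\begin{equation}\label{E:M1}
\sum_{s>M_t}c_s\|y_t\|_{3/2}\ \le\ \frac1{2k}.
\end{equation}
By Lemma \ref{L:orth}, we may require of the later indices that
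\begin{equation}\label{E:M2}
N_f(y_I)\ \le\ |I|^{1/3}\lambda_f+\frac1{2kM_t}\quad\text{for }f\in F_{M_t}\text{ and }I\subset\{t+1,\ldots,k\}.
\end{equation}

Let $(f_r,s_r)_r$ be $j$-admissible, with $f_r\in W_{s_r}$. Let $t(r)$ be the least $t$ such that $\rk(f_r,s_r)\le M_t$, and let $t(r)=k$ if there is none. Put $t(0)=1$ and $I_r=[t(r-1),t(r)]$. If $t<t(r-1)$, then $s_r>M_t$ by (A1). Also, for $t<k$, at most $M_t$ indices $r$ satisfy $t(r)=t$. We apply \eqref{E:M1} to the vectors before $I_r$ and \eqref{E:M2} to those after $I_r$. For every nonempty $I\subset\{1,\ldots,k\}$, this gives
$$N_{f_r}(y_I)\ \le\ N_{f_r}(y_{I\cap I_r})+|I|^{1/3}\lambda_{f_r}+\e_r,\quad\text{with }\e_r\ge0\text{ and }\sum_r\e_r\le1.$$
Since $\|x_i\|_{(j)}\le1$ for all $i$, we have $c_j\|(\lambda_{f_r})_r\|_{p_j}\le1$. Therefore,
\begin{equation}\label{E:main}
c_j\big\|(N_{f_r}(y_I))_r\big\|_{p_j}\ \le\ c_j\big\|(N_{f_r}(y_{I\cap I_r}))_r\big\|_{p_j}+|I|^{1/3}+1.
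\end{equation}

\noindent{\bf Case 1:} $j>J$. At most $k$ of the intervals $I_r$ have more than one element, and they contribute at most $c_jk^2\le1$ to the right side of \eqref{E:main}. The singletons contribute at most $(\sum_{t\in I}\|y_t\|_{(j)}^{p_j})^{1/p_j}\le|I|^{1/p_j}$.

If $f$ is as in \eqref{E:base}, its restriction to $\supp y_t$ is $a_t+b_t$ times such a functional, where $a_t,b_t\ge 0$, $\|a\|_{p_j'}\le1$, and $\|b\|_2\le1$. Hence $|y_I|_j\le2|I|^{1/p_j}$. Altogether,
\begin{equation}\label{E:high}
\|y_I\|_{(j)}\ \le\ 4|I|^{1/p_{J+1}}\quad\text{for all }j>J.
\end{equation}

\noindent{\bf Case 2:} $j=J$. Let $y=y_1+\cdots+y_k$. We have $\sum_r|I_r|\le2k$, and $N_{f_r}(y_{I_r})\le4|I_r|^{1/p_J}$ by \eqref{E:dom} and \eqref{E:high}. So the right side of \eqref{E:main} is at most $8\psi_J+k^{1/3}+1\le10\psi_J$ for $I=\{1,\ldots,k\}$. Since $\|y\|_2\le k^{1/2}$, we also have $|y|_J\le\psi_J$.

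Thus $\|y\|_{(J)}\le10\psi_J$. By \eqref{E:high} and \eqref{E:par}, the numbers $\|y\|_2$ and $\|y\|_{(j)}$, $j>J$, are at most $c_J\psi_J$. Hence $y/(10\psi_J)$ is $J$-pure.
\end{proof}

The next statement is the counterpart for functionals.

\begin{prop}\label{P:func}
Every seminormalized block sequence in $X$ has a subsequence $(y_i)$ for which there are $f_i\in D$ with the following properties.
\begin{enumerate}
\item $\|f_i\|_{X^*}\le1$ and $\inf_if_i(y_i)>0$, and the heights of $\supp f_i$ lie between the least and the largest height of $\supp y_i$.
\item For every even $J$ and for $i_1\ll\cdots\ll i_{n_J}$, all the functionals $\psi_Jn_J^{-1}\sum_t\pm f_{i_t}$ belong to $W_J$.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose first that $\inf_i\|y_i\|_2>0$ along a subsequence. Choose $f_i\in D$ with $\|f_i\|_2\le1$ satisfying (1). Their supports are disjoint, so the functionals in (2) satisfy both conditions in \eqref{E:base}.

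Suppose next that $\inf_i\|y_i\|_{(s_i)}>0$ along a subsequence, for some $s_i\to\infty$. Take a functional which norms $y_i$ with respect to $\|\cdot\|_{(s_i)}$, compose it with a suitable $\frac13(P_{m'}-P_m)$, and perturb it to an element $f_i$ of $D$. Since $|\cdot|_s\ge c_s\|\cdot\|_2$, a small perturbation belongs to $W_{s_i}$. Then (1) holds, and (2) follows from \eqref{E:sum}.

Assume that neither case occurs. Then $\|y_i\|_2\to0$, and for every $\e>0$ there is $s_0$ such that
\begin{equation}\label{E:tail}
\limsup_i\,\sup_{s\ge s_0}\|y_i\|_{(s)}\ \le\ \e.
\end{equation}
Put $b_j=\limsup_i\|y_i\|_{(j)}$. In a $j$-admissible sequence, all terms with label below $s_0$, except the last of them, belong to $F_{s_0}$. Moreover, $N_f(y_i)\to0$ uniformly on $F_{s_0}$, and $|y_i|_j\to0$. Hence
$b_j\le c_j\sup_sb_s+\psi_j\e$. Since $\e$ is arbitrary and $c_j\le1/20$, all $b_j$ vanish. Together with \eqref{E:tail}, this gives $\|y_i\|\to0$, a contradiction.
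\end{proof}

\begin{cor}
The space $X$ is reflexive.
\end{cor}

\begin{proof}
Since $\psi_J/n_J\to0$, Proposition \ref{P:basic} and Lemma \ref{L:low} show that every bounded block sequence has averages of arbitrarily small norm. So the FDD is shrinking. By Proposition \ref{P:func} and the fact that $\psi_J\to\infty$, the partial sums of a seminormalized block sequence are unbounded. So the FDD is boundedly complete.
\end{proof}

\begin{cor}\label{C:test}
Let $T\in\LL(X)$, and let $(x_i)$ be a bounded block sequence with $\inf_i\|Tx_i\|>0$. Then there is a test sequence $(u_i,g_i)$ such that $u_i\in\operatorname{span}(x_l:l\ge i)$ and $\inf_ig_i(Tu_i)>0$.
\end{cor}

\begin{proof}
We may assume that $\|x_i\|\le1$. Since $(Tx_i)$ is weakly null, we can pass to a subsequence such that $\|Tx_i-y_i\|\to0$ for a block sequence $(y_i)$. Apply Propositions \ref{P:basic} and \ref{P:func} to $(x_i)$ and $(y_i)$. For even $J$ and $i_1\ll\cdots\ll i_{n_J}$, every choice of signs $\e_t$ gives a $J$-pair
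$$u\ =\ \frac1{10\psi_J}\sum_t\e_tx_{i_t},\qquad g\ =\ \frac{\psi_J}{n_J}\sum_t\e_tf_{i_t}.$$
The mean of $g(Tu)$ over all signs is $(10n_J)^{-1}\sum_tf_{i_t}(Tx_{i_t})$, which is bounded below by a positive number independent of $J$.
\end{proof}

\section{The operators on $X$}

Fix $T\in\LL(X)$. We say that a test sequence $(x_i,f_i)$ \textit{converges} if
$$\Lambda(R)\ =\ \lim_if_i(Rx_i)$$
exists for all $R\in\B\cup\{T\}$, and we then call $\Lambda$ a \textit{test functional}. It is defined and bounded on the closed subspace of all $R$ for which the limit exists. Since $(f_i)$ is weak$^*$ null, $\Lambda$ vanishes on $\K(X)$.

\begin{lem}[The key lemma]\label{L:key}
If $\Lambda$ is a linear combination of test functionals, then
$$|\Lambda(T)|\ \le\ \|T\|\sup_{B\in\B}|\Lambda(B)|.$$
\end{lem}

\begin{proof}
We use the following operation. Let $(x_t,f_t)$, $t=1,\ldots,n_J$, be $J_t$-pairs such that $(f_t,J_t)_t$ is $J$-admissible. By Lemma \ref{L:pure} and \eqref{E:sum},
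$$u\ =\ \frac1{\psi_J}\sum_t\e_tx_t\quad\text{and}\quad g\ =\ \frac{\psi_J}{n_J}\sum_t\e_tf_t$$
form a $J$-pair for all signs $\e_t$. By averaging over the signs, and by \eqref{E:dom} and \eqref{E:off}, we can choose them so that for all $B\in\B$,
\begin{equation}\label{E:av}
g(Tu)\ge\frac1{n_J}\sum_tf_t(Tx_t)\quad\text{and}\quad\Big|g(Bu)-\frac1{n_J}\sum_tf_t(Bx_t)\Big|\le\delta_J.
\end{equation}
We call $(u,g)$ a \textit{$J$-average} of the given pairs. For even $J$, admissibility only asks that $J_1>J$ and that each later label be large compared with the preceding pair.

\noindent{\bf Step 1:} reduction to one sequence. The negative of a test functional is a test functional, so we may assume that $\Lambda$ is a convex combination. Fix $\e>\sup_{B\in\B}|\Lambda(B)|$ and $\tau<\Lambda(T)$. It suffices to show that $\tau\le\e\|T\|$.

For each $i$, form a $2i$-average of pairs taken from beyond the $i$th terms of the given sequences, in proportions which tend to the coefficients of $\Lambda$ as $i\to\infty$. By \eqref{E:av}, after discarding finitely many terms we obtain a test sequence $(x_i,f_i)$ with
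$$f_i(Tx_i)\ge\tau\ \text{ for all }i,\qquad\lim_if_i(Bx_i)=\Lambda(B)\ \text{ for all }B\in\B.$$

\noindent{\bf Step 2:} repeated averages. We claim that for every even $J$ there is a $J$-pair $(u,g)$ such that
\begin{equation}\label{E:step2}
g(Tu)\ \ge\ \tau\quad\text{and}\quad N_g(u)\ \le\ \e+5/J.
\end{equation}
Call a finitely supported probability $\pi$ on $\N$ \textit{$J$-attained} if there is a $J$-pair $(u,g)$ with $g(Tu)\ge\tau$ and
$$\Big|g(Bu)-\sum_i\pi(i)f_i(Bx_i)\Big|\ \le\ \frac1J\quad\text{for all }B\in\B.$$
The Dirac measure at $i$ is attained by $(x_i,f_i)$. If $\pi_1,\ldots,\pi_{n_J}$ are attained by pairs which admit a $J$-average, then their mean is $J$-attained. This follows from \eqref{E:av}, because $\frac1{J+1}+\delta_J\le\frac1J$.

The sets $D_i=\{B\in\B:|f_i(Bx_i)|\ge\e\}$ are compact, and each $B$ belongs to finitely many of them. Write $\pi[B]=\pi\{i:B\in D_i\}$. Call a closed set $C\subset\B$ \textit{good} if for all $\eta>0$ and $N$, there are $J>N$ and a $J$-attained $\pi$, supported beyond $N$, such that $\pi[B]\le\eta$ on $C$. The empty set is good. Put $C(N,N')=C\cap\bigcup_{N<i\le N'}D_i$. We observe the following.
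\begin{enumerate}
\item[($*$)] Suppose that for some $N_0$, the sets $C(N_0,N')$ are good for all $N'>N_0$. Then for all $\eta>0$, all $N$, and every even $J$, there is a $J$-attained $\pi$, supported beyond $N$, with $\pi[B]\le\eta+1/n_J$ on $C$. In particular, $C$ is good.
\end{enumerate}
To see this, choose $\pi_1,\ldots,\pi_{n_J}$ successively, supported beyond $N$ and $N_0$ and attained with labels large enough to form a $J$-average. We require that $\pi_{t+1}[B]\le\eta$ on $C(N_0,N_t)$, where $N_t$ bounds the supports of $\pi_1,\ldots,\pi_t$. Let $B\in C$. If $t$ is the first index with $\pi_t[B]>0$, then $\pi_{t'}[B]\le\eta$ for all $t'>t$. So the mean of the $\pi_t$ is as required.

If some closed set $C_0$ were not good, then ($*$) would give integers $N_0<N_1<\cdots$ such that none of the sets $C_{l+1}=C_l(N_l,N_{l+1})$ is good. These sets are compact, nonempty, and decreasing. A point in their intersection would belong to infinitely many $D_i$, which is impossible. So all closed sets are good. We apply ($*$) to $C=\B$ with $\eta=1/n_J$. Since $|f_i(Bx_i)|\le2$ and $n_J\ge J$, this proves \eqref{E:step2}.

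\noindent{\bf Step 3:} the coding. Let $j\ge3$ be odd. Starting with an even $J_1>j$, choose $J_l$-pairs $(u_l,g_l)$, $l=1,\ldots,n_j$, which satisfy \eqref{E:step2}, where
$$J_{l+1}\ =\ \phi\big((g_1,J_1),\ldots,(g_l,J_l)\big).$$
Let $(v,g)$ be their $j$-average. Then $\tau\le g(Tv)\le\|T\|\,\|v\|$.

Let $(h_r,s_r)_r$ be $j$-admissible, with $h_r\in W_{s_r}$. Call $r$ exceptional if $s_r=J_l$ and $h_r\ne g_l$ for some $l$. If $r,l\ge2$ here, then the injectivity of $\phi$ shows that $r=l$ is the first place where the two sequences differ. Counting also the cases $r=1$ and $l=1$, there are at most three exceptional indices. By \eqref{E:off} and \eqref{E:step2},
$$\psi_jN_{h_r}(v)\ \le\ \begin{cases}2+\delta_j,&\text{if $r$ is exceptional},\\ \e+5/j+\delta_j,&\text{otherwise.}\end{cases}$$
As $|v|_j\le\delta_j$, we obtain $\|v\|_{(j)}\le\e+5/j+\delta_j+6c_j/\psi_j$. By Lemma \ref{L:low}, $\|v\|\le\max\{\|v\|_{(j)},n_{j-1}c_j\}$. Letting $j\to\infty$ gives $\tau\le\e\|T\|$.
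\end{proof}

For $w=(\mu,\nu)\in\W$, put $S_w=S_{\mu,\nu}=\sum_{n\ge1}S_{w|n}$. The operators $S_w$ and $S_{\alpha,\beta}$ of type $(a,b)$ have norm at most $\kappa_{a+b}$ on $X$. The series (I), (II), and $\sum t_dB_d$ converge in the norm of $\LL(X)$, because their tails are small multiples of elements of $\B$. Let $\J_\emptyset$ be the closed linear span of $\K(X)$ and the operators $S_{\alpha,\beta}$, $\alpha,\beta\in\Gamma$. It contains $L_n=\sum_{s\in2^n}S_{s,s}$, and since the FDD is shrinking,
\begin{equation}\label{E:J0}
\lim_n\|RL_{\ge n}\|\ =\ 0\quad\text{for }R\in\J_\emptyset.
\end{equation}
Modulo $\J_\emptyset$, each segment equals $0$ or some $S_w$, and each element of $\mathcal P$ equals $0$ or $I$.

Let $\mathcal I$ be $\W$ or $\Gamma^2$, and let $\mathcal I_{a,b}$ be its set of pairs of type $(a,b)$. Define $Y(\mathcal I)$ as the space of functions $\varphi$ on $\mathcal I$ with
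$$\|\varphi\|_Y\ =\ \Big(\sum_d\kappa_d^{-2}\max_{a+b\le d}\big\|\varphi|_{\mathcal I_{a,b}}\big\|_3^2\Big)^{1/2}\ <\ \infty.$$
It is a closed subspace of an $\ell_2$-sum of reflexive spaces, and the finitely supported functions are dense in it. So the unit vectors form $1$-unconditional bases of $Y(\mathcal I)$ and $Y(\mathcal I)^*$. Let $x\in X$ and $f\in X^*$ have norm at most $1$. By the definition of $\B$,
\begin{equation}\label{E:Y}
\big\|(f(S_{\alpha,\beta}x))_{\alpha,\beta}\big\|_Y\le1\quad\text{and}\quad\big\|(f(S_wL_{\ge n}x))_{w\in F}\big\|_Y\le1,
\end{equation}
whenever $F\subset\W$ is finite and $w\mapsto w|n$ is injective on $F$. Hence $\sum\zeta_{\alpha,\beta}S_{\alpha,\beta}$ converges unconditionally in $\LL(X)$ for $\zeta\in Y(\Gamma^2)^*$, and $\sum\xi_wS_w$ converges unconditionally in $\LL(X)/\J_\emptyset$ for $\xi\in Y(\W)^*$.

\begin{thm}\label{T:op}
Let $T\in\LL(X)$.
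\begin{enumerate}
\item For each $n$, there is $\zeta\in Y(\Gamma^2)^*$ such that $TL_{\le n}-\sum\zeta_{\alpha,\beta}S_{\alpha,\beta}$ is compact.
\item There are $\lambda\in\mathbb R$ and $\xi\in Y(\W)^*$ such that $T=\lambda I+\sum\xi_wS_w$ modulo $\J_\emptyset$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Consider the test sequences with $x_i=L_{\le n}x_i$ for all $i$. Since $\Gamma^2$ is countable and $BL_{\le n}\in\J_\emptyset$ for $B\in\B$, each of them has a convergent subsequence. Let $\Lambda$ be a linear combination of the resulting test functionals, and put $\varphi_\Lambda(\alpha,\beta)=\Lambda(S_{\alpha,\beta})$. By \eqref{E:Y}, $\varphi_\Lambda\in Y(\Gamma^2)$.

For $B\in\B_{a,b}$, the matrix $BL_{\le n}$ is a sum of at most $n$ matrices of the form (II). For $P\in\mathcal P$, the projection $PL_{\le n}$ has finite rank or is a sum of operators $S_{s,s}$ with $s$ of level at most $n$. Hence $\sup_{B\in\B}|\Lambda(B)|\le C_n\|\varphi_\Lambda\|_Y$ for a constant $C_n$. By Lemma \ref{L:key} and the Hahn--Banach theorem, there is $\zeta\in Y(\Gamma^2)^*$ such that for all these $\Lambda$,
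$$\Lambda(T)\ =\ \langle\zeta,\varphi_\Lambda\rangle\ =\ \Lambda(A),\quad\text{where }A=\sum\zeta_{\alpha,\beta}S_{\alpha,\beta}.$$
If $(T-A)L_{\le n}$ were not compact, there would be a bounded block sequence in the range of $L_{\le n}$ whose image under $T-A$ is bounded away from $0$. Corollary \ref{C:test} would then give one of our test functionals with $\Lambda(T-A)>0$. So $(T-A)L_{\le n}$ is compact. Finally, $AL_{\le n}$ is the part of the series in which $\beta$ has level at most $n$.

(2) Now consider the test sequences for which the least level of $\supp x_i$ tends to infinity. By \eqref{E:J0}, $f_i(Rx_i)\to0$ for $R\in\J_\emptyset$.

We show that each such sequence has a convergent subsequence. Given a type $(a,b)$ and $\e>0$, \eqref{E:Y} bounds the number of $w\in\W_{a,b}$ with $\liminf_i|f_i(S_wx_i)|\ge\e$, uniformly over all subsequences. Along a subsequence for which this number is maximal, all other $w\in\W_{a,b}$ satisfy $\limsup_i|f_i(S_wx_i)|\le\e$. By diagonalization, we may assume that $f_i(S_wx_i)\to0$ for all but countably many $w$. Passing to a further subsequence, $f_i(Rx_i)$ converges for $R=I$, $R=T$, and all $R=S_w$. It then converges for all $R\in\B$.

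For a linear combination $\Lambda$ of these test functionals, put $\varphi_\Lambda(w)=\Lambda(S_w)$. Then $\varphi_\Lambda\in Y(\W)$ by \eqref{E:Y}, and
$$\sup_{B\in\B}|\Lambda(B)|\ \le\ \max\{|\Lambda(I)|,\|\varphi_\Lambda\|_Y\}.$$
As in (1), we find $\lambda$, $\xi$, and an operator $A$ equal to $\lambda I+\sum\xi_wS_w$ modulo $\J_\emptyset$, such that $\Lambda(T-A)=0$ for all these $\Lambda$. If $\|(T-A)L_{\ge n}\|$ did not tend to $0$, we could apply Corollary \ref{C:test} to $T-A$ and a block sequence whose levels tend to infinity, and reach a contradiction. So $T-A$ is the norm limit of the operators $(T-A)L_{\le n}$, which belong to $\J_\emptyset$ by (1).
\end{proof}

\section{The closed ideals of $\LL(X)$}

The \textit{end} of $w=(\mu,\nu)\in\W$ is the common end of $\mu$ and $\nu$. For a hereditary set $H\subset\Delta$, let $\J_H$ be the closed linear span of $\J_\emptyset$ and the operators $S_w$ for which the end of $w$ belongs to $H$. We can now prove our main result.

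\begin{thm}\label{T:ideals}
For every analytic quasi-order on a nonempty Polish space, there is a reflexive Banach space $X$ with an FDD such that the closed ideals of $\LL(X)$ are $\{0\}$, $\K(X)$, $\LL(X)$, and the spaces $\J_H$, where $H$ is hereditary. Moreover, $\K(X)\subsetneq\J_H\subsetneq\LL(X)$, and
$$\J_H\subset\J_{H'}\ \iff\ H\subset H'.$$
\end{thm}

Put $Q_\sigma=S_{\sigma,\sigma}$ for $\sigma\in\Delta$. By \eqref{E:prod}, the operators $S_w$ multiply according to
\begin{equation}\label{E:prodW}
S_{\mu,\nu}S_{\nu\rho,\nu'}\ =\ S_{\mu\rho,\nu'}\quad\text{and}\quad S_{\mu,\mu'\rho}S_{\mu',\nu'}\ =\ S_{\mu,\nu'\rho}.
\end{equation}
All other products $S_wS_{w'}$ are supported on finitely many levels and belong to $\J_\emptyset$. The end of a product in \eqref{E:prodW} lies below the ends of both factors. A product of $S_{\alpha,\beta}$ with any of our generators, in either order, is $0$ or some $S_{\alpha',\beta'}$. By Theorem \ref{T:op}, it follows that each $\J_H$ is a closed ideal.

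The next lemma allows us to extract single coefficients within an ideal.

\begin{lem}\label{L:comp}
\begin{enumerate}
\item Let $T=\lambda I+\sum\xi_{w'}S_{w'}$ modulo $\J_\emptyset$, and let $w=(\mu,\nu)\in\W$ have end $\sigma$. Let $c$ be the sum of all $\xi_{\mu',\nu'}$ such that $w=(\mu'\rho,\nu'\rho)$ for some string $\rho$, increased by $\lambda$ if $\mu=\nu$. Then there are operators $U_k,V_k$, commuting with all $L_n$, such that $U_kTV_k\to cQ_\sigma$ in $\LL(X)/\J_\emptyset$.
\item If $0\ne\zeta\in Y(\Gamma^2)^*$, then the closed ideal generated by $\sum\zeta_{\alpha,\beta}S_{\alpha,\beta}$ is $\J_\emptyset$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Choose distinct letters $\ell_k=(z_k,\sigma)$ with $(\sigma,z_k,\sigma)\in E$, and put $U_k=S_{\sigma,\mu\ell_k}$ and $V_k=S_{\nu\ell_k,\sigma}$. These operators are uniformly bounded, and $c$ depends continuously on $(\lambda,\xi)$. So it suffices to treat $T=I$ and $T=S_{\mu',\nu'}$.

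For large $k$, the letter $\ell_k$ does not occur in $\mu,\nu,\mu',\nu'$. Working modulo $\J_\emptyset$, the product $U_kS_{\mu',\nu'}$ then vanishes unless $\mu=\mu'\rho$, in which case it is $S_{\sigma,\nu'\rho\ell_k}$. The product of this operator with $V_k$ is $Q_\sigma$ if $\nu'\rho=\nu$, and it vanishes otherwise. Similarly, $U_kV_k$ is $Q_\sigma$ if $\mu=\nu$ and vanishes otherwise.

(2) Let $A$ be the given operator, and choose $(\alpha,\beta)\in\supp\zeta$ of least total length. Let $s$ be a word of length $0$, and let $\ell_k\in\mathbb A$ be distinct. The computation in (1) shows that
$$S_{s,\alpha\ell_k}AS_{\beta\ell_k,s}\ \to\ \zeta_{\alpha,\beta}S_{s,s}$$
in norm. So the ideal contains every $S_{\alpha',\beta'}=S_{\alpha',s}S_{s,s}S_{s,\beta'}$. Since $X$ has an FDD, every nonzero closed ideal contains $\K(X)$.
\end{proof}

We shall use two special cases of Lemma \ref{L:comp} (1):
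\begin{enumerate}
\item[(a)] if $w=(\sigma,\sigma)$ lies outside the countable set $\supp\xi$, then $c=\lambda$;
\item[(b)] if $\lambda=0$ and $w$ has least total length in $\supp\xi$, then $c=\xi_w$.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{T:ideals}]
Let $\J$ be a closed ideal other than $\{0\}$ and $\K(X)$. Then $\K(X)\subsetneq\J$.

\noindent{\bf Step 1:} $\J_\emptyset\subset\J$. Take a noncompact $T\in\J$. By Theorem \ref{T:op} (1) and Lemma \ref{L:comp} (2), it suffices to show that some $TL_{\le n}$ is not compact. For $T\in\J_\emptyset$, this follows from \eqref{E:J0}. Otherwise, (a) or (b) gives $c\ne0$, $\sigma$, and $k$ such that
$$U_kTV_k\ =\ cQ_\sigma+R+R',\quad\text{with }R\in\J_\emptyset\text{ and }\|R'\|<|c|/4.$$
Choose $n$ with $\|RL_{\ge n}\|<|c|/4$. Then $U_kTV_k$ is bounded below on the infinite-dimensional range of $Q_\sigma L_n$. Since $V_k$ commutes with $L_n$, the operator $TL_n$ is not compact.

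\noindent{\bf Step 2:} $\J=\LL(X)$ or $\J=\J_H$, where $H=\{\sigma:Q_\sigma\in\J\}$. If $\sigma\preceq\tau$, there is a path $\mu=(\tau,(z,\sigma))$, and then $Q_\sigma=S_{\sigma,\mu}Q_\tau S_{\mu,\sigma}$. So $H$ is hereditary. If $(\mu,\nu)$ has end $\sigma$, then $S_{\mu,\nu}=S_{\mu,\sigma}Q_\sigma S_{\sigma,\nu}$. So $\J_H\subset\J$.

Let $T\in\J$, with coefficients $\lambda$ and $\xi$ as in Theorem \ref{T:op}. Suppose that $\lambda\ne0$. By (a), the complement of $H$ is countable, so $H=\Delta$ by \eqref{E:unc}. Then $T-\lambda I\in\J_\Delta\subset\J$, and $\J=\LL(X)$.

Suppose that $\lambda=0$. Since the series converges unconditionally, we may subtract an element of $\J_H$ and assume that no $w\in\supp\xi$ has its end in $H$. By (b), this forces $\xi=0$. Hence $T\in\J_H$.

\noindent{\bf Step 3:} the ideals are distinct. For $\sigma\in\Delta$, let $\chi_\sigma(T)$ be the limit, as $n\to\infty$, of the diagonal entry of $T$ at the word $\sigma|n$. This limit is $1$ for $T=I$ and $T=Q_\sigma$. It is $0$ for all other $S_w$ and for $T\in\J_\emptyset$. Thus $\chi_\sigma$ is a bounded functional on $\LL(X)$ which vanishes on $\J_H$ if $\sigma\notin H$. It follows that $Q_\sigma\in\J_H$ if and only if $\sigma\in H$.

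For $T\in\J_\Delta$, we have $\chi_\sigma(T)=0$ for all but countably many $\sigma$, so $I\notin\J_\Delta$. Finally, $L_1\in\J_\emptyset$ is not compact.
\end{proof}

\section{Application: the possible numbers of closed ideals}

\begin{thm}\label{T:aleph}
There is a separable reflexive Banach space $X$ such that the closed ideals of $\LL(X)$ form a chain of order type $\omega_1+3$. In particular, there are exactly $\aleph_1$ of them. There is also a separable reflexive space with exactly $2^{\aleph_1}$ closed ideals.
\end{thm}

\begin{proof}
We use a standard example from descriptive set theory. For $x,y\subset\mathbb Q$, let $x\preceq y$ if $y$ is not well-ordered or there is an increasing injection from $x$ into $y$. This is an analytic quasi-order on $2^{\mathbb Q}$. It has one equivalence class for each countable ordinal and one largest class, so its quotient is $\omega_1+1$. Its hereditary sets form a chain of type $\omega_1+2$, and Theorem \ref{T:ideals} gives the first statement.

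For the second, apply the theorem to the relation $x\preceq y\preceq x$. This is an analytic equivalence relation with $\aleph_1$ classes, and its hereditary sets are the unions of classes.
\end{proof}

No other value between $\aleph_0$ and $\mathfrak c$ is possible. To prove this, we use Burgess' theorem \cite{Bu}: an analytic equivalence relation on a Polish space has either at most $\aleph_1$ classes or a nonempty perfect set of pairwise inequivalent points.

\begin{thm}\label{T:gap}
If $X$ is any separable Banach space, then $\LL(X)$ has either at most $\aleph_1$ or at least $\mathfrak c$ closed ideals.
\end{thm}

\begin{proof}
The unit ball $\mathbf B$ of $\LL(X)$ is Polish in the strong operator topology \cite{Ke}. In this topology, multiplication is continuous on bounded sets and the norm is lower semicontinuous. For $S,T\in\mathbf B$, the operator $S$ belongs to the closed ideal generated by $T$ if and only if
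$$\forall k\ \exists n\ \exists A_1,B_1,\ldots,A_n,B_n\in\mathbf B:\quad\Big\|S-n\sum_{i=1}^nA_iTB_i\Big\|\ \le\ \frac1k.$$
This condition is analytic. Hence generating the same closed ideal is an analytic equivalence relation on $\mathbf B$. By Burgess' theorem, we may assume that it has a set $G$ of representatives with $|G|\le\aleph_1$. Each closed ideal $\J$ is determined by $\J\cap G$.

Call a family $\mathfrak F$ of closed ideals \textit{large} if $|\mathfrak F|\ge\aleph_2$. For a large $\mathfrak F$, there is $S\in G$ such that both
$$\{\J\in\mathfrak F:S\in\J\}\quad\text{and}\quad\{\J\in\mathfrak F:S\notin\J\}$$
are large. Otherwise, for every $S\in G$ we could delete the one which is not large. This removes at most $\aleph_1$ ideals, and all the remaining ones have the same intersection with $G$, which is impossible. We can also shrink the second family to a large family on which $\dist(S,\J)$ is bounded below by a positive number.

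Suppose that the family of all closed ideals is large. By iteration, we obtain large families $\mathfrak F_u$, operators $S_u$, and numbers $\e_u>0$, for $u\in2^{<\omega}$, such that $\mathfrak F_{u0}\cup\mathfrak F_{u1}\subset\mathfrak F_u$ and
$$S_u\in\J\ \text{ for }\J\in\mathfrak F_{u0},\qquad\dist(S_u,\J)\ge\e_u\ \text{ for }\J\in\mathfrak F_{u1}.$$
For $x\in2^\N$, let $\J^x$ be the closure of the increasing union of the ideals $\bigcap\mathfrak F_{x|n}$. If $x$ extends $u0$ and $y$ extends $u1$, then $S_u\in\J^x$, while $\dist(S_u,\J^y)\ge\e_u$. So the $\J^x$ are $\mathfrak c$ distinct closed ideals.
\end{proof}

\begin{cor}
For an infinite cardinal $\kappa\le\mathfrak c$, the following are equivalent.
\begin{enumerate}
\item $\LL(X)$ has exactly $\kappa$ closed ideals for some separable Banach space $X$.
\item $\LL(X)$ has exactly $\kappa$ closed ideals for some reflexive space $X$ with an FDD.
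\item $\kappa\in\{\aleph_0,\aleph_1,\mathfrak c\}$.
\end{enumerate}
\end{cor}

\begin{proof}
Clearly (2) implies (1), and (1) implies (3) by Theorem \ref{T:gap}. To see that (3) implies (2), use Theorem \ref{T:aleph} for $\aleph_1$, and apply Theorem \ref{T:ideals} to the usual orders of $\N$ and $[0,1]$ for $\aleph_0$ and $\mathfrak c$.
\end{proof}

\begin{rek}\normalfont
Consider the statement that every separable Banach space has countably many, $\mathfrak c$, or $2^{\mathfrak c}$ closed operator ideals. It holds under the Generalized Continuum Hypothesis, and by Theorem \ref{T:aleph} it fails whenever the Continuum Hypothesis fails. It is therefore independent of ZFC. In a model in which $\aleph_1<\mathfrak c<2^{\aleph_1}<2^{\mathfrak c}$, the two spaces of Theorem \ref{T:aleph} fall into the two gaps between these values.
\end{rek}

\end{document}
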